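\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbbm{1}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oW}{\overline{W}}
\newcommand{\oS}{\overline{S}}

\begin{document}
\title[Large favorite sites]{Upper functions and extreme positions of\\
the favorite sites of simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the favorite (most visited) sites of the simple symmetric random walk on the integers. The main result is an integral test for their upper functions, which answers a question of Erd\H{o}s and R\'ev\'esz and of Bass and Griffin. For a non-decreasing positive sequence $(a_n)$, a favorite site at time $n$ exceeds $a_n\sqrt n$ infinitely often if and only if $\sum_n e^{-a_n^2/2}/(na_n)=\infty$. The test comes from the exact tail of the favorite point $U$ of Brownian motion at time $1$, namely $P(U>\lambda)\sim\sqrt{2/\pi}\,\lambda^{-3}e^{-\lambda^2/2}$. We also identify the constant in the law of Cs\'aki and Shi for the distance between the favorite sites and the edge of the range. All proofs compare the height of a critical branching diffusion with the area under it.
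\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Model description}
Let $(S_n)_{n\ge0}$ be the simple symmetric random walk on $\IZ$ with $S_0=0$. Put
\[\xi_n(k):=\#\{1\le j\le n:\ S_j=k\},\qquad \oS_n:=\max_{j\le n}S_j .\]
A site $k$ is a {\em favorite site} at time $n$ if it maximizes $\xi_n(\cdot)$. We write $V_n$ for a favorite site at time $n$. None of our results depends on how ties are broken.

In the continuous model $W$ is a standard Brownian motion started at $0$. Its running maximum is $\oW_t$, its hitting times are $T_x$, and $L_t^x$ is its jointly continuous local time, normalized as an occupation density. For $D\subset\IR$ we set
\[L_t(D):=\sup_{x\in D}L_t^x,\qquad L_t^*:=L_t(\IR).\]
The almost surely unique maximizer of $x\mapsto L_1^x$ is denoted by $U$.

Favorite sites were introduced by Erd\H{o}s and R\'ev\'esz \cite{ER84} and by Bass and Griffin \cite{BG85}. It is now known that, almost surely,
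\begin{enumerate}[(i)]
\item there are at most three favorite sites at all large times \cite{To01}, and there are three infinitely often \cite{DS18};
\item $|V_n|\to\infty$ \cite{BG85}, and $|V_n|(\ln n)^\gamma/\sqrt n\to\infty$ for every $\gamma>1$ \cite{Ba23}.
\end{enumerate}
The survey \cite{ST00} describes the subject and its open problems. The present paper is about large values of $V_n$.

\subsection{Upper functions}
Let $\ln_2n=\ln\ln n$ and $\ln_3n=\ln\ln_2n$. To first order the favorite sites go as far as the walk does.

\begin{theorem}[\cite{ER84}, \cite{BG85}]\label{lil}
Almost surely, $\limsup_{n\to\infty}V_n/\sqrt{2n\ln_2 n}=1$.
\end{theorem}

For the walk itself there is the much finer Erd\H{o}s--Feller--Kolmogorov--Petrowsky test \cite{Er42}. If $(a_n)$ is positive and non-decreasing, then $S_n>a_n\sqrt n$ infinitely often with probability $0$ or $1$ according as
\begin{equation}\label{efkp}
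\sum_{n\ge1}\frac{a_n}{n}\,e^{-a_n^2/2}
\end{equation}
converges or diverges. It is known that this test is not valid for $V_n$ (see \cite{ER84,CS98}). Both \cite{ER84} and \cite{BG85} asked for the correct one, and the problem is Question~2.2 in \cite{ST00}. To our knowledge it has remained open. Our main result solves it.

\begin{theorem}\label{test}
Let $(a_n)_{n\ge1}$ be positive and non-decreasing, and consider the series
\begin{equation}\label{series}
\sum_{n\ge1}\frac{1}{n\,a_n}\,e^{-a_n^2/2}.
\end{equation}
\begin{itemize}
\item[(a)] If it converges, then almost surely, for all large $n$, every favorite site at time $n$ lies in $(-a_n\sqrt n,\,a_n\sqrt n)$.
\item[(b)] If it diverges, then almost surely, for infinitely many $n$, every favorite site at time $n$ is larger than $a_n\sqrt n$.
\end{itemize}
\end{theorem}

When $a_n^2=2\ln_2n+\theta\ln_3n$ for large $n$, the series (\ref{series}) converges exactly for $\theta>1$. This gives the second term in Theorem~\ref{lil}.

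\begin{corollary}
Almost surely,
\[\limsup_{n\to\infty}\frac{V_n^2/n-2\ln_2n}{\ln_3n}=1.\]
\end{corollary}

By (\ref{efkp}), the corresponding upper limit for $S_n$ equals $3$.

Shi and T\'oth \cite[Section 2]{ST00} singled out the upper tail of $U$ as the key to their Question 2.2 and made a conjecture about it. The law of $U$ had been described by Borodin through a Laplace transform (see \cite{Bo89}). We determine the tail up to asymptotic equivalence.

\begin{theorem}\label{tail}
As $\lambda\to\infty$,
\[P(U>\lambda)\sim\sqrt{\frac2\pi}\;\lambda^{-3}e^{-\lambda^2/2}.\]
Equivalently, $P(U>\lambda\,|\,\oW_1>\lambda)\sim\lambda^{-2}$.
\end{theorem}

\subsection{Distance to the edge of the range}
A favorite site can be large in a second sense, by being close to $\oS_n$. The rate at which this happens was found by Cs\'aki and Shi.

\begin{theorem}[\cite{CS98}]\label{cs}
Let $V_n$ be the largest favorite site. There is a constant $c_0\in(0,\infty)$ such that almost surely
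\begin{equation}\label{csl}
\liminf_{n\to\infty}\frac{(\ln_2n)^{3/2}}{\sqrt n}\,(\oS_n-V_n)=c_0.
\end{equation}
\end{theorem}

The value of $c_0$ was not determined there. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

\begin{theorem}\label{edge}
For every choice of the favorite sites $V_n$, (\ref{csl}) holds with $c_0=(3/2)^{3/2}j_0$.
\end{theorem}

\begin{remark}
Theorems~\ref{test} and \ref{edge} also hold for Brownian motion; see Propositions~\ref{ptest} and \ref{pedge}.
\end{remark}

\subsection{Organization of the paper}
Our approach has features in common with the analysis of critical excited random walks by Dolgopyat and Kosygina \cite{DK15}. They encode the walk by a branching process which gains one particle per generation on average, so that its diffusion limit is a squared Bessel process of dimension two. They find the law of the height of this process from its logarithmic scale function. They then compare the height with the area under the path, which is the time used by the walk. The same diffusion governs our problem. Its height is now the maximal local time, and we need the joint behavior of height and area when the area is atypical.

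Section~\ref{cbp} describes this connection, states the key estimate, Theorem~\ref{key}, and deduces Theorem~\ref{tail} from it. Section~\ref{pkey} proves Theorem~\ref{key}. Theorems~\ref{test} and \ref{edge} are proved in Section~\ref{four}. The Appendix establishes the four lemmas used in Section~\ref{pkey}. The letters $c$ and $C$ stand for positive constants which may change from line to line.

\section{Connection with branching processes}\label{cbp}

Fix $x\in\IN$ and let $G_j$ be the number of steps from $x-j$ to $x-j-1$ which the walk makes before it hits $x$. Then $G_0=0$, and $G_j$ is a sum of $G_{j-1}+\I_{\{j\le x\}}$ independent geometric variables of mean $1$. The walk leaves the site $x-j$, $j\ge1$, exactly $G_j+G_{j-1}+\I_{\{j\le x\}}$ times, and it hits $x$ at time $x+2\sum_jG_j$. This encoding is classical \cite{Kn63}, and it was applied to favorite sites in \cite{To01,DS18}. For $j\le x$ the process $G$ has the same diffusion limit as the critical process in \cite{DK15}.

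We shall work with the limit directly. For $\mu\in\{0,1\}$ and a bounded step function $\nu\ge0$, called the {\em immigration}, consider
\begin{equation}\label{sde}
dZ_r=(\nu(r)-2\mu Z_r)\,dr+2\sqrt{Z_r}\,d\beta_r,\qquad Z_r\ge0,
\end{equation}
where $\beta$ is a Brownian motion. The following facts are standard (see \cite[Chapters IX and XI]{RY}). Solutions can be coupled monotonically in $Z_0$ and $\nu$. A sum of independent solutions with the same $\mu$ is again a solution, and the immigrations add up. If $\nu\equiv2$, then $Z$ is the squared modulus of a planar Brownian motion ($\mu=0$) or of a planar Ornstein--Uhlenbeck process ($\mu=1$). In the latter case $Z$ is reversible with respect to $e^{-z}dz$, and if $Z_0=0$ then $Z_r$ is exponential with mean $1-e^{-2r}$.

We quote three results. The first two are versions of the Ray--Knight theorem; see \cite{Kn63,Ra63} and \cite[Part I, Chapter V]{BS02}.

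\begin{lemma}\label{RK}
Let $x>0$ and let the Brownian motion have drift $\mu\in\{0,1\}$. Then $Z_r:=L_{T_x}^{x-r}$, $r\ge0$, solves (\ref{sde}) with $Z_0=0$ and $\nu=2\cdot\I_{[0,x]}$.
\end{lemma}

\begin{lemma}\label{Ray}
Let $\zeta$ be exponential with mean $2$ and independent of the standard Brownian motion $W$. Then $W_\zeta$ and $L_\zeta^0$ are independent, with densities $\frac12e^{-|z|}$ on $\IR$ and $e^{-w}$ on $(0,\infty)$. Given $W_\zeta=z$ and $L^0_\zeta=w$, the processes $(L_\zeta^{r})_{r\ge0}$ and $(L_\zeta^{-r})_{r\ge0}$ are independent solutions of (\ref{sde}) with $\mu=1$, both started at $w$. Their immigrations are $2\cdot\I_{[0,z^+]}$ and $2\cdot\I_{[0,z^-]}$ respectively.
\end{lemma}

The third is the strong approximation of R\'ev\'esz \cite{Re81}, \cite[Chapter 10]{Re05}, combined with \cite[Lemma 5.3]{BG85}. These sources give errors $o(t^{1/4+\eps})$, which is more than we need.

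\begin{lemma}\label{SA}
One can construct $S$ and $W$ on the same space so that almost surely, for all large $t$,
\[|\oS_{\lfloor t\rfloor}-\oW_t|\le t^{1/3}\quad\text{and}\quad
|\xi_{\lfloor t\rfloor}(k)-L_t^x|\le t^{1/3}\ \text{ for all }k\in\IZ,\ |x-k|\le1.\]
\end{lemma}

\begin{remark}\label{transfer}
In this coupling the following holds for all large $t$. If $L_t(D)\le L_t^*-t^{2/5}$, then $D$ contains no favorite site of the walk at time $\lfloor t\rfloor$. We also note that almost surely, for all large $t$,
\begin{equation}\label{big}
L_t^*\ge \frac{t}{2\max_{s\le t}|W_s|}\ge t^{9/20}.
\end{equation}
\end{remark}

For $x,t>0$ and $m\in\IR$ introduce the events
\begin{align*}
\cA(x,t,m)&:=\{L_t([x,\infty))>L_t((-\infty,x])+m\},\\
\cB(x,t,m)&:=\{T_x\le t,\ L_t([x,\infty))>L^*_{T_x}+m\}.
\end{align*}
The event $\cB$ increases with $t$, and $\cA(x,t,m)\subset\cB(x,t,m)$ when $m\ge0$. By Brownian scaling, their probabilities do not change under the substitution
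\begin{equation}\label{scal}
(x,t,m)\longmapsto(x^2/t,\ x^2/t,\ mx/t).
\end{equation}
So it is enough to study the case $x=t$. Let
\[\gamma(t):=\sqrt{2/\pi}\;t^{-3/2}e^{-t/2}.\]

\begin{theorem}\label{key}
The following statements hold.
\begin{itemize}
\item[(a)] For every $m\in\IR$, $\ \limsup_{t\to\infty}P(\cB(t,t,m))/\gamma(t)\le e^{-m}$.
\item[(b)] For every $m\ge0$, $\ \lim_{t\to\infty}P(\cA(t,t,m))/\gamma(t)=e^{-m}$.
\item[(c)] There are $C$ and $t_0$ such that for all $t\ge t_0$ and $\kappa\ge0$
\[P(\cB(t,t,0),\ W_t>t+\kappa)\le C(1+\kappa)e^{-\kappa}\gamma(t).\]
\end{itemize}
\end{theorem}

The tail of $U$ follows at once.

\begin{proof}[Proof of Theorem~\ref{tail}]
For every $m<0$ we have $\cA(\lambda,1,0)\subset\{U>\lambda\}\subset\cB(\lambda,1,m/\lambda)$. By (\ref{scal}) and Theorem~\ref{key}, all limit points of $P(U>\lambda)/\gamma(\lambda^2)$ lie in $[1,e^{-m}]$. Let $m\uparrow0$.
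\end{proof}

\section{Proof of Theorem~\ref{key}}\label{pkey}

In this section $t$ is large. On the event $\{T_t\le t\}$ we cut the path $(W_s)_{s\le t}$ at time $T_t$. The first part is called the {\em ascent}. The second part, $W'_s:=W_{T_t+s}-t$, is called the {\em remainder}. Let $\Lambda(D)$ be the supremum over $D$ of the local time of the two parts together, and put $Y:=\Lambda([t,\infty))$. Note that $Y$ depends only on the remainder.

Let $N:=\lceil t^{1/3}\rceil$ and $K:=t/N$. We divide the ascent into $N$ {\em pieces}, the $i$-th of which runs from time $T_{(i-1)K}$ to time $T_{iK}$. Let $M_i$ be the maximal local time produced by the $i$-th piece alone, and set
\[M^\circ:=\max_{i\le N}M_i\le L^*_{T_t}.\]

Two auxiliary measures will be used. Under $Q$ the Brownian motion has drift $1$. Under $\bP$ the ascent has law $Q$, and the remainder is an independent standard Brownian motion run for an independent exponential time $\zeta$ of mean $2$. We keep the notation $\Lambda$, $Y$, $M_i$ under $\bP$. Let $h_t(\cdot,y)$ be the density of the measure $Q(T_t\in ds,\ M^\circ<y)$; a version is fixed in the proof of Lemma~\ref{joint}. Finally, let
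\[\psi(y):=\int_0^y\frac{e^z-1}{2z}\,dz,\qquad q(y):=\frac1{\psi(y)},\qquad
\Phi_t(y):=e^{-tq(y)/12}+e^{-N/12},\]
with $q(y):=\infty$ for $y\le0$. The function $\psi$ plays the role which the logarithm plays in \cite{DK15}. On $(0,\infty)$ the function $q$ is continuous and decreases from $\infty$ to $0$. Moreover,
\begin{equation}\label{q}
q(y)\sim2ye^{-y}\ \text{ as }y\to\infty,\qquad q(y)\ge c(1+y)e^{-y}\ \text{ for all }y>0.
\end{equation}

We need four lemmas. Their proofs are in the Appendix.

\begin{lemma}[Change of measure]\label{tilt}
Let $E$ be an event determined by the ascent and the remainder.
\begin{itemize}
\item[(a)] If $E$ is preserved when the remainder is prolonged, then $P(E,\,T_t\le t)\le e^{-t/2}\bP(E)$.
\item[(b)] If $E$ is determined by the remainder and by the portions of the ascent before $T_{t/2}$ and after $T_{3t/4}$, then $P(E,\,T_t\le t)\le Ct^{-1/2}e^{-t/2}\bP(E)$.
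\item[(c)] For $m\in\IR$, $\ P(T_t\le t,\ Y>M^\circ+m)=2e^{-t/2}\,\bE\,h_t(t-\zeta,Y-m)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Height of the ascent]\label{height}
For $x\ge1$ and $y>0$
\[\frac{x-C\ln(1+y)}{x+\psi(y)}\le Q(L^*_{T_x}\ge y)\le(1+y+2xy)e^{-y}.\]
The upper bound also holds for $Q(L_{T_t}(D)\ge y)$ if $D\subset[0,t]$ is an interval of length $x$.
\end{lemma}

\begin{lemma}[Height and area]\label{joint}
For all large $t$ and all $s,y\in\IR$
\begin{equation}\label{dom}
Q(M_i<y\ \text{for all }i\le N/2)\le2\Phi_t(y),\qquad h_t(s,y)\le Ct^{-1/2}\Phi_t(y).
\end{equation}
If $t\to\infty$, $s=t+o(\sqrt t)$ and $tq(y)\to w\in(0,\infty)$, then $\sqrt{2\pi t}\;h_t(s,y)\to e^{-w}$.
\end{lemma}

\begin{lemma}[Height of the remainder]\label{rem}
We have $\bP(Y\ge y)\sim q(y)$ as $y\to\infty$. Moreover, for all $y>0$, $\kappa\ge0$ and $1\le J\le t$,
\begin{align}
\bP(Y\ge y,\ W'_\zeta>\kappa)&\le C(1+\kappa)e^{-\kappa}q(y),\label{end}\\
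\bP(Y\ge y,\ \Lambda([t-J,t])\ge y)&\le C(e^{-y}+Je^{-3y/2}).\label{both}
\end{align}
\end{lemma}

\noindent{\em Informal discussion.} A path which reaches level $t$ by time $t$ looks like a Brownian motion with drift $1$. Along the ascent, local times above $y$ appear at rate $q(y)$ per unit of length, whether or not we prescribe the duration of the ascent. By Lemma~\ref{rem}, the remainder competes like one more unit of length. It should therefore beat the other $t$ units with probability about $1/t$. Indeed, $\gamma(t)\sim P(T_t\le t)/t$.

\begin{proof}[Proof of Theorem~\ref{key}]
Fix $m$ and let $\cB^\circ:=\{T_t\le t,\ Y>M^\circ+m\}$. This event contains $\cB(t,t,m)$.

{\em Proof of (a).} We show that
\begin{equation}\label{circ}
P(\cB^\circ)\sim e^{-m}\gamma(t).
\end{equation}
Put $R:=tq(Y-m)$. By Lemma~\ref{rem} and (\ref{q}), for every $w>0$
\[t\,\bP(R\le w)\to e^{-m}w\quad\text{and}\quad t\,\bP(R\le w)\le Cw .\]
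In view of Lemma~\ref{tilt}(c), we have to prove that
\[t\,\bE\big[\sqrt{2\pi t}\;h_t(t-\zeta,Y-m)\big]\to e^{-m}.\]
Fix $\eps\in(0,1)$. By (\ref{dom}), the three events $\{R<\eps\}$, $\{R>1/\eps\}$ and $\{\zeta>t^{1/4}\}$ contribute at most
\[C\eps+C\int_{1/\eps}^\infty we^{-w/12}\,dw+Cte^{-N/12}+Cte^{-t^{1/4}/2}\]
to the left hand side. Outside these events the quantity in the brackets equals $e^{-R}+o(1)$ uniformly, by the last claim of Lemma~\ref{joint}. Hence the remaining contribution tends to $e^{-m}\int_\eps^{1/\eps}e^{-w}dw$. Letting $\eps\to0$ we obtain (\ref{circ}), and with it (a).

{\em Proof of (b).} Let $m\ge0$. Since $\cA(t,t,m)\subset\cB^\circ$, it suffices to show that the difference of these events has probability $o(\gamma(t))$. On the difference,
\[\Lambda((-\infty,t])\ge Y-m>M^\circ .\]
Put $J:=(\ln t)^2$ and $y_0:=\ln t-\ln\ln t$. Suppose that neither a piece nor the remainder drops by $J$ below its starting point. Then each point of $(-\infty,t]$ outside the windows $[iK-J,iK]$, $1\le i\le N$, receives local time from at most one piece and none from the remainder. So the supremum $\Lambda((-\infty,t])$, being larger than $M^\circ$, is attained in a window. Only the last window can be reached by the remainder. It follows that on $\cB^\circ\setminus\cA(t,t,m)$ one of the following events occurs:
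\begin{itemize}
\item[$E_1$:] $M^\circ<y_0$;
\item[$E_2$:] a piece or the remainder drops by $J$ below its starting point;
\item[$E_3$:] $Y\ge y_0$, and $L_{T_t}([iK-J,iK])\ge y_0$ for some $1\le i<N$;
\item[$E_4$:] $\Lambda([t-J,t])\ge Y-m>M^\circ\ge y_0$.
\end{itemize}
We have $tq(y_0)\sim2(\ln t)^2$. Therefore, by (\ref{dom}) and Lemmas~\ref{height} and \ref{rem},
\begin{gather*}
\bP(E_1)\le2\Phi_t(y_0),\qquad \bP(E_2)\le Ne^{-2J}+e^{-J},\\
\bP(E_3)\le Cq(y_0)\,NJy_0e^{-y_0}\le Ct^{-5/3}(\ln t)^6 .
\end{gather*}
All three bounds are $o(t^{-3/2})$, and Lemma~\ref{tilt}(a) applies to each of the three events. Their total contribution is thus $o(\gamma(t))$.

On $E_4$ the integer $k=\lfloor Y-m\rfloor$ is at least $y_0-1$, and
\[M_i<k+1\ \text{ for all }i\le N/2,\qquad Y\ge k,\qquad \Lambda([t-J,t])\ge k .\]
For a fixed $k$ this event is covered by Lemma~\ref{tilt}(b), since there is no local time on $[t-J,t]$ before $T_{t-J}$. Under $\bP$ the first condition is independent of the other two. Also $Je^{-k/2}\le1$ for these $k$. Using (\ref{dom}), (\ref{both}) and (\ref{q}) we get
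\begin{align*}
P(E_4,\,T_t\le t)&\le Ct^{-1/2}e^{-t/2}\sum_{k\ge y_0-1}e^{-k}\,\Phi_t(k+1)\\
&\le \frac{Ct^{-1/2}e^{-t/2}}{\ln t}\sum_{k\ge1}q(k)\Phi_t(k).
\end{align*}
The last sum is at most $C/t$, because $q(k+1)/q(k)\to e^{-1}$. So $P(E_4,\,T_t\le t)\le C\gamma(t)/\ln t$, and (b) follows.

{\em Proof of (c).} On the event in question, $M_i<Y$ for all $i\le N/2$ and the remainder ends above $\kappa$. By Lemma~\ref{tilt}(b) and (\ref{dom}), its probability is at most
\[Ct^{-1/2}e^{-t/2}\,\bE[\Phi_t(Y);\ W'_\zeta>\kappa].\]
By (\ref{end}), $\bP(tq(Y)\le w,\ W'_\zeta>\kappa)\le C(1+\kappa)e^{-\kappa}w/t$ for all $w>0$. Integrating by parts, we see that the expectation is at most $C(1+\kappa)e^{-\kappa}/t+e^{-\kappa}e^{-N/12}$.
\end{proof}

\section{Proofs of Theorems~\ref{test} and \ref{edge}}\label{four}

\subsection{Proof of Theorem~\ref{test}}
Let $F(a):=a^{-1}e^{-a^2/2}$. For a positive non-decreasing function $a(\cdot)$ on $[16,\infty)$ put
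\[I(a):=\int_{16}^\infty F(a(t))\,\frac{dt}t .\]

\begin{proposition}\label{ptest}
The following statements hold almost surely.
\begin{itemize}
\item[(a)] If $I(a)<\infty$, then $L_t([a(t)\sqrt t,\infty))\le L_t^*-t^{2/5}$ for all large $t$.
\item[(b)] If $I(a)=\infty$, then $L_t((-\infty,a(t)\sqrt t\,])\le L_t^*-t^{2/5}$ for infinitely many integers $t$.
\end{itemize}
\end{proposition}

To obtain Theorem~\ref{test}, take $a(t)=a_{\lfloor t\rfloor}$ and use Remark~\ref{transfer} and symmetry. In the proof of the proposition, the truncation and the choice of times follow the classical scheme of \cite{Er42}.

\begin{proof}
{\em Truncation.} Let $a_-(t)=\sqrt{\ln_2t}$, $a_+=2a_-$, and $\hat a=\min(\max(a,a_-),a_+)$. Since $F$ is decreasing, $F(a(t))\ln(t/16)\le I(a)$. On the other hand, $F(a_-(t))\ln t\to\infty$. So $I(a)<\infty$ forces $a>a_-$ for large $t$, and the same is true with $\hat a$ in place of $a$. If either of the integrals $I(a)$, $I(\hat a)$ is finite, we thus have $\hat a=\min(a,a_+)$ for large $t$. As $I(a_+)<\infty$, the two integrals are finite or infinite together.

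It follows that (a) for $\hat a$ implies (a) for $a$. At the times given by (b) for $\hat a$ we have $\oW_t>\hat a(t)\sqrt t$. By the law of the iterated logarithm, $\hat a(t)<a_+(t)$ at all such large times, and then $a(t)\le\hat a(t)$. So (b) for $\hat a$ implies (b) for $a$. From now on we assume that $a_-\le a\le a_+$.

Start from a large integer $t_1$ and define
\[\alpha_i:=a(t_i),\quad t_{i+1}:=\lceil t_i(1+\alpha_i^{-2})\rceil,\quad x_i:=\alpha_i\sqrt{t_i},\quad\sigma_i:=\frac{\sqrt{t_i}}{\alpha_i},\quad\gamma_i:=\gamma(\alpha_i^2).\]
The integral of $F(a(t))/t$ over $[t_i,t_{i+1}]$ lies between $c\gamma_{i+1}$ and $C\gamma_i$. Hence $I(a)<\infty$ if and only if $\sum_i\gamma_i<\infty$.

{\em Proof of (a).} We have $x_i^2/t_{i+1}\ge\alpha_i^2-2$ and $\sigma_ix_i/t_{i+1}\le1$. By (\ref{scal}) and Theorem~\ref{key}(a),
\[P(\cB(x_i,t_{i+1},-\sigma_i))\le C\gamma_i .\]
So almost surely these events fail for all large $i$. Take such an $i$ and let $t\in[t_i,t_{i+1}]$. If $T_{x_i}>t$, then $L_t([x_i,\infty))=0$. Otherwise
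\[L_t([x_i,\infty))\le L_{t_{i+1}}([x_i,\infty))\le L^*_{T_{x_i}}-\sigma_i\le L_t^*-\sigma_i .\]
Since $a(t)\sqrt t\ge x_i$ and $\sigma_i\ge t^{2/5}$, the claim follows in both cases; in the first one we use (\ref{big}).

{\em Proof of (b).} For $\kappa>0$ let $x_i':=x_i+\kappa\sigma_i$ and
\[E_i:=\cA(x_i,t_i,\sigma_i)\cap\cB(x_i',t_i,0)^c\cap\{W_{t_i}\le x_i',\ \oW_{t_i}\le2x_i\}.\]
By Brownian scaling and Theorem~\ref{key}, as $i\to\infty$,
\begin{gather*}
P(\cA(x_i,t_i,\sigma_i))\sim e^{-1}\gamma_i,\qquad P(\cB(x_i',t_i,0))\le(e^{-\kappa}+o(1))\gamma_i,\\
P(\cA(x_i,t_i,\sigma_i),\ W_{t_i}>x_i')\le C(1+\kappa)e^{-\kappa}\gamma_i .
\end{gather*}
Also $P(\oW_{t_i}>2x_i)\le e^{-2\alpha_i^2}=o(\gamma_i)$. We fix $\kappa$ so large that $c\gamma_i\le P(E_i)\le C\gamma_i$ for all large $i$. Next we estimate $P(E_i\cap E_j)$ for large $i$ and $j>i$. Observe that $a_+(t_i\alpha_i^6)\le3\alpha_i$.

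{\em Case 1: $t_j\le t_i\alpha_i^6$.} Put $\rho:=\sqrt{t_j/t_i}$ and $\Delta:=\alpha_i^2(\rho-1)/(\rho+1)$. We claim that
\begin{equation}\label{near}
P(E_i\cap E_j)\le e^{(\kappa-\Delta)/8}P(E_i).
\end{equation}
If $\alpha_i^2(\rho-1)<2\kappa$, then $\Delta<\kappa$ and there is nothing to prove. Otherwise
\[x_j-x_i'\ge\alpha_i\sqrt{t_i}\,(\rho-1)-\kappa\sigma_i\ge\tfrac12\alpha_i\sqrt{t_i}\,(\rho-1).\]
On $E_i\cap E_j$ the path must visit $[x_j,\infty)$ during $[t_i,t_j]$. Indeed, if it did not, then
\[L_{t_i}([x_i',\infty))\ge L_{t_i}([x_j,\infty))=L_{t_j}([x_j,\infty))>L_{t_j}((-\infty,x_j])\ge L_{t_i}((-\infty,x_i']).\]
This would imply $\cB(x_i',t_i,0)$, which is excluded on $E_i$. Since $W_{t_i}\le x_i'$ on $E_i$, the conditional probability of such a visit is at most
\[\exp\Big(-\frac{(x_j-x_i')^2}{2(t_j-t_i)}\Big)\le e^{-\Delta/8}.\]
This proves (\ref{near}).

In the present case $\alpha_k\le3\alpha_i$ for $i\le k\le j$, and so $\ln\rho\ge c(j-i)/\alpha_i^2$. Consequently $\Delta\ge c\min(j-i,\alpha_i^2)$, and there are at most $C\alpha_i^2\ln\alpha_i$ such indices $j$. The sum of $P(E_i\cap E_j)$ over them is therefore at most $CP(E_i)$.

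{\em Case 2: $t_j>t_i\alpha_i^6$.} The function $\sqrt t/a_+(t)$ is increasing for large $t$, so $\sigma_j\ge\sqrt{t_i}\,\alpha_i^3/(3\alpha_i)\ge x_i$. On $E_i$ we thus have $\oW_{t_i}\le2\sigma_j<x_j$. Then all local time on $[x_j,\infty)$ is produced after time $t_i$, and deleting the path before $t_i$ can only decrease $L^*_{T_{x_j}}$. Hence on $E_i\cap E_j$ the Brownian motion $W_{t_i+\cdot}-W_{t_i}$ realizes $\cB(x_j-W_{t_i},t_j-t_i,0)$, and therefore also $\cB(x_j-W_{t_i},t_j,0)$. Here $(x_j-W_{t_i})^2/t_j\ge\alpha_j^2-4$. By the Markov property, (\ref{scal}) and Theorem~\ref{key}(a),
\[P(E_i\cap E_j)\le C\gamma_jP(E_i)\le CP(E_i)P(E_j).\]

Since $\sum_iP(E_i)=\infty$, the two cases and the Kochen--Stone lemma \cite{KS64} show that infinitely many $E_i$ occur with positive probability. So the random variable
\[\limsup_{i\to\infty}\ \sigma_i^{-1}\big(L_{t_i}([x_i,\infty))-L_{t_i}((-\infty,x_i])\big)\]
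is at least $1$ with positive probability. As $\sigma_i\to\infty$, it does not change if we discard the local time accumulated before any fixed time. It is thus measurable with respect to the tail $\sigma$-field of $W$, which is trivial. Hence it is at least $1$ almost surely. This gives (b), because $\sigma_i/2\ge t_i^{2/5}$ for large $i$.
\end{proof}

\subsection{Heuristics and the proof of Theorem~\ref{edge}}
In this subsection $c_0:=(3/2)^{3/2}j_0$ and $\varphi(t):=\sqrt t\,(\ln_2t)^{-3/2}$. We use the small deviation estimate of Cs\'aki and F\"oldes \cite{CF86} in the form
\begin{equation}\label{cf}
\lim_{\ell\to0}\ell^2\ln P(L_1^*\le\ell)=-2j_0^2 .
\end{equation}

\noindent{\em Informal discussion.} Suppose that near time $1$ the maximal local time equals $\ell$ and is attained within distance $\eps$ of the running maximum. The diffusion of Lemma~\ref{RK} must then climb to $\ell$ in time $\eps$, which costs $e^{-\ell/(2\eps)}$. Afterwards it must collect area $1$ without exceeding $\ell$, which costs $e^{-2j_0^2/\ell^2}$. The best choice is $\ell=2(j_0^2\eps)^{1/3}$, and
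\begin{equation}\label{opt}
\min_{\ell>0}\Big(\frac{\ell}{2\eps}+\frac{2j_0^2}{\ell^2}\Big)=\Big(\frac{c_0}{\eps}\Big)^{2/3}.
\end{equation}
The resulting exponent is the one found in \cite{CS98}. To get the constant we show that the two costs multiply.

\begin{proposition}\label{pedge}
The following statements hold almost surely.
\begin{itemize}
\item[(a)] If $0<b<c_0$, then $L_t([\oW_t-b\varphi(t),\infty))\le L_t^*-t^{2/5}$ for all large $t$.
\item[(b)] If $b>c_0$, then $L_t((-\infty,\oW_t-b\varphi(t)])\le L_t^*-t^{2/5}$ for some arbitrarily large $t$.
\end{itemize}
\end{proposition}

Theorem~\ref{edge} follows from this proposition, Lemma~\ref{SA} and Remark~\ref{transfer}, since $t^{1/3}=o(\varphi(t))$.

\begin{proof}
Fix a small $\eta>0$. For $\eps>0$ write $\eps':=(1+\eta)\eps$. Constants may depend on $\eta$.

{\em Proof of (a).} Let $\mathcal G(\eps)$ be the event that $L_t^v\ge(1-\eta)L_t^*$ for some $t\in[1,2]$ and some $v\ge\oW_t-\eps$. We claim that for small $\eps$
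\begin{equation}\label{G}
P(\mathcal G(\eps))\le\exp\big(-(1-3\eta)(c_0/\eps)^{2/3}\big).
\end{equation}
We may assume that $\oW_2\le1/\eps$, since the opposite event has probability at most $e^{-1/(4\eps^2)}$. Given $t$ and $v$ as above, choose $z\in\eta\eps\IZ$ with $z\le v<z+\eta\eps$. There are at most $C\eps^{-2}$ possible values of $z$, and $0\le\oW_t<z+\eps'$. Put $k:=\lfloor L_t^*/\eps\rfloor$ and $\ell:=(k+1)\eps$. Then
\begin{equation}\label{up}
L_{T_{z+\eps'}}([z,z+\eps'])\ge(1-\eta)k\eps .
\end{equation}
Fix $z$ and $k$. By Lemma~\ref{RK}, the local times in (\ref{up}) are dominated by the squared modulus of a planar Brownian motion run from $0$ for time $\eps'$. By L\'evy's maximal inequality, (\ref{up}) has probability at most
\[2\exp\big(-(1-\eta)k\eps/(2\eps')\big)\le4\exp\big(-(1-2\eta)\ell/(2\eps)\big).\]
In particular, the values $k>1/\eps$ contribute at most $Ce^{-c/\eps}$ in total.

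Let $k\le1/\eps$. Watch $|W-z|$ only while $W>z$, and separately only while $W<z$. This produces two independent reflected Brownian motions \cite[Section 6.3]{KS91}. The event (\ref{up}) is determined by the first of them. By time $t$ the path has spent at most $\eps'\ell\le3\eps$ units of time above $z$. Hence the second process keeps its occupation density at most $\ell$ up to its own time $1-3\eps$. The occupation density of a reflected Brownian motion $|\beta|$ at $x>0$ dominates the local times of $\beta$ at both $x$ and $-x$. So by (\ref{cf}) this second event has probability at most
\[P(L^*_{1-3\eps}\le\ell)\le C\exp\big(-(1-2\eta)\,2j_0^2/\ell^2\big).\]
Multiplying the two bounds, using (\ref{opt}), and summing over $z$ and $k$, we get (\ref{G}).

Now let $\theta=1+\eta$ and $\eps_i=b\sqrt\theta\,(\ln_2\theta^i)^{-3/2}$. For $t\in[\theta^i,\theta^{i+1}]$ we have $b\varphi(t)\le\eps_i\theta^{i/2}$. If $\eta$ is small enough, then $\sum_iP(\mathcal G(\eps_i))<\infty$ by (\ref{G}). By scaling and the Borel--Cantelli lemma,
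\[L_t([\oW_t-b\varphi(t),\infty))\le(1-\eta)L_t^*\quad\text{for all large }t.\]
Together with (\ref{big}) this proves (a).

{\em Proof of (b).} Let $\eps$ be small and $\ell:=2(j_0^2\eps)^{1/3}$. We first find a non-random $z=z(\eps)\le2/\eps$ such that the event
\begin{equation}\label{good}
T_z\ge1,\qquad L_{T_z}^{z-\eps}\ge\ell+2\eps,\qquad L_{T_z}((-\infty,z-\eps'])\le\ell+\eps
\end{equation}
has probability at least $c\eps^4\exp(-(c_0/\eps)^{2/3})$.

Let $Z$ solve (\ref{sde}) with $\mu=0$, $\nu\equiv2$ and $Z_0=0$. Define a stopping time $\rho$ by $\int_{\eps'}^\rho Z_r\,dr=1$, and set
\[\mathcal H:=\{Z_\eps\in[\ell+2\eps,\ell+3\eps],\ \ Z_{\eps'}\le\ell-\eps,\ \ Z<\ell\text{ on }[\eps',\rho]\}.\]
The variable $Z_\eps$ is exponential with mean $2\eps$, so the first condition has probability $ce^{-\ell/(2\eps)}$. Given $Z_\eps$ in that interval, the increment $Z_{\eps'}-Z_\eps$ divided by $2\sqrt{\ell\eta\eps}$ is asymptotically standard normal as $\eps\to0$. Since $\sqrt{\ell\eta\eps}/\eps\to\infty$, the second condition has conditional probability at least $1/3$. For the third one, Bessel's equation shows that
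\[J_0(j_0Z_r/\ell)\,\exp\Big(\frac{2j_0^2}{\ell^2}\int_{\eps'}^rZ_u\,du\Big),\qquad r\ge\eps',\]
is a local martingale. Stop it at $\rho$ or when $Z$ hits $\ell$, whichever comes first. As $J_0\le1$ and $j_0$ is a simple zero, the third condition has conditional probability at least
\[J_0\big(j_0(1-\eps/\ell)\big)e^{-2j_0^2/\ell^2}\ge c\eps e^{-2j_0^2/\ell^2}.\]
Thus $P(\mathcal H)\ge c\eps\exp(-(c_0/\eps)^{2/3})$ by (\ref{opt}).

Next, $Z_\rho-Z_{\eps'}=2(\rho-\eps')+2\chi$, where $\chi=\int_{\eps'}^\rho\sqrt{Z_r}\,d\beta_r$ is standard normal. So $\rho\le1+|\chi|$ on $\mathcal H$, and $P(\mathcal H,\rho>1/\eps)\le e^{-1/(3\eps^2)}=o(P(\mathcal H))$. Hence there is $z\le2/\eps$ with
\[P(\mathcal H,\ z-\eps/4<\rho\le z)\ge c\eps^2P(\mathcal H).\]
By Lemma~\ref{RK}, we obtain the process $L_{T_z}^{z-r}$ by switching off the immigration of $Z$ at $r=z$. After this change $Z_r+2(z-r)^+$ is a non-negative local martingale. On the last event its value at $\rho$ is at most $\ell+\eps/2$. With conditional probability at least $\eps/2$ it then stays below $\ell+\eps$ forever. Since $T_z=\int_0^\infty Z_r\,dr\ge1$, the bound for (\ref{good}) follows. The same local martingale, started at $r=0$, gives
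\begin{equation}\label{weak}
P(L^*_{T_x}\ge y)\le2x/y\qquad\text{for all }x,y>0.
\end{equation}

For $i\ge i_0$, where $i_0$ is large, put
\[s_i:=\exp(i^{1+\eta}),\qquad\eps_i:=(1+\eta)c_0(\ln i)^{-3/2},\qquad u_i:=\sum_{k=i_0}^is_kz(\eps_k)\le\frac{2is_i}{\eps_i}.\]
The portions of the path between $T_{u_{i-1}}$ and $T_{u_i}$ are independent. Rescale the $i$-th portion by $s_i$ in space and $s_i^2$ in time. The probabilities that it satisfies (\ref{good}) with $\eps=\eps_i$ have an infinite sum, so almost surely this happens infinitely often. By (\ref{weak}), the bound $P(T_x>s)\le x/\sqrt s$, and the Borel--Cantelli lemma, for all large $i$ we also have
\[L^*_{T_{u_{i-1}}}\le\eps_is_i/2\qquad\text{and}\qquad T_{u_i}\le s_i^{11/5}.\]
Therefore, for infinitely many $i$ the time $t=T_{u_i}$ satisfies $s_i^2\le t\le s_i^{11/5}$ and
\[L_t((-\infty,\oW_t-(1+\eta)\eps_is_i])\le L_t^*-\eps_is_i/2\le L_t^*-t^{2/5}.\]
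Finally, $(1+\eta)\eps_is_i\le(1+\eta)^4c_0\varphi(s_i^2)\le(1+\eta)^4c_0\varphi(t)$ for large $i$. It remains to take $\eta$ with $(1+\eta)^4c_0<b$.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{tilt}--\ref{rem}}

The constant in Theorem~\ref{tail} rests on the fact that the ascent and the remainder have the same rate $q(y)$. The next lemma is used for both.

\begin{lemma}\label{main}
Let $z\ge0$, and let $Z$ solve (\ref{sde}) with $\mu=1$, $\nu=2\cdot\I_{[0,z]}$ and $Z_0$ exponential with mean $1$. Put $g(z,y):=P(\sup_rZ_r\ge y)$. Then
\[g(z,y)\le(1+y+2yz)e^{-y}\qquad\text{for all }y>0,\]
and $g(z,y)\sim(1+2z)ye^{-y}$ as $y\to\infty$ for each fixed $z$.
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{r\ge0:Z_r\ge y\}$. By It\^o's formula, $e^{Z_r}-\int_0^r\nu(u)e^{Z_u}du$ is a local martingale. After time $z$ the process $Z$ is a non-negative supermartingale whose mean decays exponentially, so $Z_r\to0$. We have $Ee^{Z_0\wedge y}=1+y$. Optional stopping now gives
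\begin{equation}\label{os}
e^yg(z,y)+1-g(z,y)=1+y+2\int_0^zE[e^{Z_r};\ \tau>r]\,dr .
\end{equation}
On $[0,z]$ the process is stationary and reversible. Hence for $r\le z$
\[E[e^{Z_r};\ \tau>r]=E[e^{Z_0};\ \tau>r]=\int_0^yP(\tau>r\,|\,Z_0=w)\,dw .\]
Since $e^{Z_r-2r}$ is a supermartingale, $P(\tau\le r\,|\,Z_0=w)\le e^{2r+w-y}$. So the last integral lies in $[y-e^{2r},y]$. Both claims follow from (\ref{os}).
\end{proof}

Under $Q$ the hitting time $T_x$ has density
\[f_x(s)=\frac{x}{\sqrt{2\pi s^3}}\exp\Big(-\frac{(s-x)^2}{2s}\Big),\qquad s>0.\]
Treating $s\le x/2$ and $s>x/2$ separately, one finds that
\begin{equation}\label{fx}
\sup_sf_x(s)\le Cx^{-1/2}\qquad\text{for }x\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{tilt}]
Put $u:=t-T_t$. By Girsanov's theorem, the law of the ascent under $P$ has density $e^{-t+T_t/2}=e^{-t/2}e^{-u/2}$ with respect to its law under $Q$. Let $\pi(s)$ be the conditional probability of $E$ given the ascent, when the remainder is a standard Brownian motion of duration $s$. By the strong Markov property,
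\begin{gather*}
P(E,\,T_t\le t)=e^{-t/2}E_Q[e^{-u/2}\pi(u);\ u\ge0],\\
\bP(E)=E_Q\int_0^\infty\tfrac12e^{-s/2}\pi(s)\,ds .
\end{gather*}
In case (a) the function $\pi$ is non-decreasing, so $e^{-u/2}\pi(u)\le\int_u^\infty\frac12e^{-s/2}\pi(s)\,ds$.

In case (b), condition on the portions of the ascent before $T_{t/2}$ and after $T_{3t/4}$. They determine the function $\pi$. The duration of the middle portion is independent of them and has density $f_{t/4}$. By (\ref{fx}), the conditional density of $u$ is at most $Ct^{-1/2}$, and (b) follows.

For (c), fix an infinite path $W'$ and let $Y_s$ be its maximal local time on $[0,\infty)$ at time $s$. Then
\[E_Q[e^{-u/2};\ u\ge0,\ M^\circ<Y_u-m]=\int_0^\infty e^{-s/2}h_t(t-s,Y_s-m)\,ds .\]
Averaging over $W'$ gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{height}]
By Lemma~\ref{RK} and comparison, we only increase the local time profile if we start it from the stationary law instead of $0$. Both upper bounds therefore follow from Lemma~\ref{main} with $z=x$.

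For the lower bound let $Z_r=L_{T_x}^{x-r}$, let $\tau$ be the hitting time of $y$ by $Z$, and put $p=Q(\tau\le x)$. Since $2z\psi''(z)+(2-2z)\psi'(z)=1$, the process $\psi(Z_r)-r$ is a local martingale on $[0,x]$. Hence
\[x(1-p)\le E_Q[\tau\wedge x]=E_Q\,\psi(Z_{\tau\wedge x})\le p\,\psi(y)+E_Q[\psi(Z_x);\ Z_x<y].\]
For $x\ge1$ the density of $Z_x$ is at most $2e^{-z}$, and $\psi(z)e^{-z}\le C/(1+z)$ by (\ref{q}). So the last term is at most $C\ln(1+y)$. Solving for $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{joint}]
Under $Q$ the pieces are i.i.d. Let $p:=Q(M_1\ge y)$, and let $\theta(s)=Q(M_1\ge y\,|\,T_K=s)$ be given by a regular conditional distribution. We take for $h_t(\cdot,y)$ the $N$-fold convolution of $f_K(1-\theta)$.

For $y\le0$ the left hand sides in (\ref{dom}) vanish. For $0<y\le2\ln t$, Lemma~\ref{height} gives
\[p\ge\frac{K}{2(K+\psi(y))}\ge\frac14\min(1,Kq(y)).\]
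Since $\lfloor N/2\rfloor\ge N/3$, we get $(1-p)^{\lfloor N/2\rfloor}\le\Phi_t(y)$. For $y>2\ln t$ we have $tq(y)\le1$, so $2\Phi_t(y)\ge1$. This proves the first bound in (\ref{dom}). To get the second one, drop the factor $1-\theta$ from the last $N-\lfloor N/2\rfloor$ terms of the convolution and use (\ref{fx}).

Now suppose that $s=t+o(\sqrt t)$ and $tq(y)\to w\in(0,\infty)$. Then $y\sim\ln t$ and $K/\psi(y)\to0$. Both bounds of Lemma~\ref{height} with $x=K$ are asymptotic to $Kq(y)$, so $Np\to w$. Apply the Bonferroni inequalities to the product of the factors $1-\theta$ inside the convolution. They show that $h_t(s,y)$ lies between any two consecutive partial sums of $\sum_k(-1)^k\Sigma_k$, where
\[\Sigma_k:=\binom Nk\,E_Q\big[f_{t-kK}(s-T_{kK});\ M_1\ge y,\dots,M_k\ge y\big].\]
Fix $k$. The quantity $\sqrt{2\pi t}\,f_{t-kK}(s-T_{kK})$ is bounded by (\ref{fx}). It converges to $1$ uniformly on the event $\{|T_{kK}-kK|\le t^{2/5}\}$. By Gaussian tail bounds, the complement of this event has $Q$-probability at most $2\exp(-ct^{2/15})$, which is $o(N^{-k})$. Therefore
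\[\sqrt{2\pi t}\;\Sigma_k=\binom Nkp^k(1+o(1))+o(1)\to\frac{w^k}{k!}.\]
Taking longer and longer partial sums we obtain $\sqrt{2\pi t}\;h_t(s,y)\to e^{-w}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rem}]
By Lemma~\ref{Ray}, $\bP(Y\ge y\,|\,W'_\zeta=z)=g(z^+,y)$. Lemma~\ref{main} and dominated convergence give
\[\bP(Y\ge y)\sim ye^{-y}\int_\IR\tfrac12e^{-|z|}(1+2z^+)\,dz=2ye^{-y}\sim q(y).\]
Integrating the upper bound of Lemma~\ref{main} over $z>\kappa$ and using (\ref{q}) we get (\ref{end}).

It remains to prove (\ref{both}). If $Z$ solves (\ref{sde}) with $\mu=1$ and $\nu\le4$, then the drift of $e^{3Z/4}$ equals $(\frac34\nu-\frac38Z)e^{3Z/4}$. This is at most $C$, and it is non-positive when $\nu=0$. Hence, if $Z_0=w$, then for $r\in(0,\infty]$
\begin{equation}\label{lyap}
P\Big(\sup_{u\le r}Z_u\ge y\Big)\le\Big(e^{3w/4}+C\int_0^r\I_{\{\nu(u)>0\}}\,du\Big)e^{-3y/4}.
\end{equation}
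Condition on $W'_\zeta=z$ and on the local time $w$ of the remainder at its starting point. By Lemmas~\ref{RK} and \ref{Ray}, the total local times to the right and to the left of level $t$ are then independent solutions of (\ref{sde}) with $\mu=1$, started at $w$. The right one has immigration $2\cdot\I_{[0,z^+]}$. The left one is the sum of the independent contributions of the ascent and the remainder, so its immigration is at most $4$. Apply (\ref{lyap}) to both when $w<y$, and integrate over $z$ and $w$. The left hand side of (\ref{both}) is then at most
\[e^{-y}+e^{-3y/2}\int_0^ye^{-w}(e^{3w/4}+C)(e^{3w/4}+CJ)\,dw\le C(e^{-y}+Je^{-3y/2}).\qedhere\]
\end{proof}

\end{document}
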